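# A short proof of the group classification of the equations $u_{tx}=f(t,x,u)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyko, Lokaziuk and Popovych classified the Lie symmetries of the nonlinear Klein–Gordon equations $u_{tx}=f(t,x,u)$ with $f_{uu}\ne0$. We give a short, self-contained proof of their theorem, including the inequivalence and realizability of all cases. It uses no a priori dimension bound and no classification of Lie algebras or of their realizations. The starting point is that an ideal of codimension at most one in the symmetry algebra annihilates the function $f_u/f_{uu}$.

## 1. The theorem and previous work

All functions are real and smooth. We consider the equations

$$u_{tx}=f(t,x,u),\qquad f_{uu}\neq0. \tag{1}$$

The equivalence pseudogroup $G^\sim$ is generated by the swap $t\leftrightarrow x$ and the transformations

$$\tilde t=T(t),\quad \tilde x=X(x),\quad \tilde u=Cu+U(t,x),\quad \tilde f=\frac{Cf+U_{tx}}{T'X'}, \tag{2}$$

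where $C$ is constant and $CT'X'\ne0$. We call $\tilde u=u+U$ the *shift by* $U$.

As usual in group classification, the result is local and concerns generic points. To make this precise, call a set

$$\{(t,x,u): t\in J_1,\ x\in J_2,\ \phi_1(t,x)<u<\phi_2(t,x)\}$$

a *box*, where $J_1,J_2$ are open intervals and $\phi_1<\phi_2$. Transformations from $G^\sim$ map boxes to boxes. We write $\mathfrak g$ for the algebra of all Lie symmetries of (1) on the box under consideration.

In the following table, $\hat f$ is any function for which $f_{uu}\ne0$.

| Case | $f$ | Algebra |
|---|---|---|
| 0 | $\hat f(t,x,u)$ | $\{0\}$ |
| 1 | $\hat f(x,u)$ | $\langle\partial_t\rangle$ |
| 2 | $\hat f(x-t,u)$ | $\langle\partial_t+\partial_x\rangle$ |
| 3 | $e^t\hat f(x,e^{-t}u)$ | $\langle\partial_t+u\partial_u\rangle$ |
| 4 | $e^{x+t}\hat f(x-t,e^{-x-t}u)$ | $\langle\partial_t+\partial_x+2u\partial_u\rangle$ |
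| 5 | $e^t\hat f(e^{-t}u)$ | $\langle\partial_t+u\partial_u,\ \partial_x\rangle$ |
| 6 | $e^{x+t}\hat f(e^{-x-t}u)$ | $\langle\partial_t+u\partial_u,\ \partial_x+u\partial_u\rangle$ |
| 7 | $\lvert x-t\rvert^{-q-2}\hat f(\lvert x-t\rvert^{q}u)$, $q\ne0$ | $\langle\partial_t+\partial_x,\ t\partial_t+x\partial_x-qu\partial_u\rangle$ |
| 8 | $\lvert x\rvert^{-q-2}\hat f(\lvert x\rvert^{q}u)$, $q\ne0$ | $\langle\partial_t,\ t\partial_t+x\partial_x-qu\partial_u\rangle$ |
| 9 | $\hat f(u)$ | $\langle\partial_t,\ \partial_x,\ t\partial_t-x\partial_x\rangle$ |
| 10 | $(x-t)^{-2}\hat f(u)$ | $\langle\partial_t+\partial_x,\ t\partial_t+x\partial_x,\ t^2\partial_t+x^2\partial_x\rangle$ |
| 11 | $e^{u/x}$ | $\langle\partial_t,\ t\partial_t-x\partial_u,\ x\partial_x+u\partial_u\rangle$ |
| 12 | $\lvert u\rvert^pu$, $p\ne-1,0$ | $\langle\partial_t,\ \partial_x,\ t\partial_t-x\partial_x,\ -pt\partial_t+u\partial_u\rangle$ |
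| 13 | $e^u$ | all fields $\tau(t)\partial_t+\xi(x)\partial_x-(\tau'+\xi')\partial_u$ |

**Theorem** (Boyko–Lokaziuk–Popovych [1, Theorem 13]).

**(a) Completeness.** *Every nonempty open subset of the domain of $f$ contains a box on which a transformation from $G^\sim$ brings (1) to a case of the table. On the image box, and on every smaller box, $\mathfrak g$ is exactly the listed algebra.*

**(b) Inequivalence.** *The listed algebras are pairwise $G^\sim$-inequivalent. This includes different values of $q$ or $p$ within one case.*

**(c) Realizability.** *Each listed algebra is the full symmetry algebra, on some box, of an equation of the listed form.*

Lemma 1 below shows that the theorem also holds for contact symmetries and arbitrary contact equivalence.

### Previous work

Lie [8] treated the case $f=f(u)$. Lahno, Zhdanov and Magda [6, 7] obtained most of the table, but only one value of $q$ in each of Cases 7 and 8. The complete result is due to [1]; see also the thesis [10]. The same method was later used to simplify other classifications [3].

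To my knowledge, the proof in [1] is the simplest one available. It has four stages.

1. A separate case analysis shows that $\dim\mathfrak g\le4$ unless (1) is equivalent to the Liouville equation $u_{tx}=e^u$.
2. Lie's classification of finite-dimensional algebras of vector fields on the line is applied to the $t$- and $x$-projections of $\mathfrak g$. This leaves sixteen possible triples of dimensions.
3. These triples are examined by solving commutation relations. The list of non-solvable four-dimensional Lie algebras is also used here.
4. Further integer invariants are introduced to prove inequivalence.

### What is new

The new contribution is the proof. We organize it around the ideal $\mathfrak k$ of symmetries with no $u\partial_u$ term. This ideal has codimension at most one and annihilates $f_u/f_{uu}$.

If $\dim\mathfrak k\le1$, straightening at most two vector fields gives Cases 0–8. Otherwise, two independent elements of $\mathfrak k$ already determine the form of $f$, without any knowledge of the algebra they generate. Parallel projections force $f$ to be exponential. Transversal projections force $f=a(t,x)F(u)$, where the metric $a\,dt\,dx$ has constant curvature.

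Stages 1 and 2 are therefore unnecessary, and the dimension bound becomes a corollary. The completeness proof computes only one commutator of symmetries. The same ideal also gives the inequivalence. We use only elementary local calculus and Lie's infinitesimal invariance criterion [11, Chapter 2].

Several ingredients are known. The ratio $f_u/f_{uu}$ occurs in the proof of the dimension bound in [1], and our Steps 1 and 2 use the same elementary normalizations as [1]. The link between symmetries of semilinear equations and Killing fields is standard; see, for example, [2]. Step 4(ii) reproves Liouville's description of constant-curvature metrics [9].

## 2. The determining equation

The first assertion of the next lemma is known: see [4] for point transformations and [1, 12] for contact transformations. For completeness we prove it by the classical method of Monge characteristics (see [5]).

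**Lemma 1.** *Every contact transformation between two equations (1) is locally the prolongation of a transformation from $G^\sim$. The infinitesimal point or contact symmetries of (1) are exactly the fields*

$$Q=V+(cu+h(t,x))\partial_u,\qquad V=\tau(t)\partial_t+\xi(x)\partial_x,\qquad c\in\mathbb R, \tag{3}$$

*that satisfy*

$$Qf=(c-\delta)f+h_{tx},\qquad\text{where }\delta:=\tau'+\xi'. \tag{4}$$

*Proof.* Put $r=u_t$, $s=u_x$ and

$$A=\partial_t+r\partial_u+f\partial_s,\qquad B=\partial_x+s\partial_u+f\partial_r .$$

The 2-jet satisfying (1) with $u_{tt}=\alpha$ and $u_{xx}=\beta$ corresponds to the tangent plane $\langle A+\alpha\partial_r,\,B+\beta\partial_s\rangle$ in the space of 1-jets. The lines that arise as intersections of two such planes are exactly

$$\langle A+\alpha\partial_r\rangle\subset E_1:=\langle A,\partial_r\rangle,\qquad \langle B+\beta\partial_s\rangle\subset E_2:=\langle B,\partial_s\rangle .$$

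A contact transformation between two equations maps these planes, for an open set of $(\alpha,\beta)$, to the corresponding planes of the second equation. It therefore maps infinitely many lines of each $E_i$ into $\tilde E_1\cup\tilde E_2$. Hence it maps the pair $\{E_1,E_2\}$ to $\{\tilde E_1,\tilde E_2\}$. After a swap, we may assume that it maps $E_i$ to $\tilde E_i$.

The function $\tilde x$ is then annihilated by $\partial_r$ and $A$, and so also by

$$[\partial_r,A]=\partial_u,\qquad [\partial_u,A]=f_u\partial_s .$$

Since $f_u\ne0$ on a dense set, $\tilde x=X(x)$. Likewise $\tilde t=T(t)$. The form $d\tilde u-\tilde r\,dT-\tilde s\,dX$ is a multiple of $du-r\,dt-s\,dx$, so $\tilde u=W(t,x,u)$. The chain rule gives

$$T'X'\tilde f=W_uf+W_{uu}rs+W_{ux}r+W_{ut}s+W_{tx}.$$

The left side is independent of $r$ and $s$. Thus $W_u$ is constant, and we obtain (2).

Apply this to the flow of a symmetry and differentiate at time zero. This gives the form (3). The prolongation of (3) has $u_{tx}$-component $(c-\delta)u_{tx}+h_{tx}$, so Lie's criterion is (4). ∎

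From now on, *shrinking* means passing to a smaller box, not necessarily around a prescribed point. Since $f_{uu}\neq 0$, we may shrink so that $f_u\ne0$. Put

$$w:=f_u/f_{uu}\neq0 .$$

Under (2) we have $\tilde w=Cw$. Differentiating (4) twice in $u$ gives

$$Qf_u=-\delta f_u,\qquad Qf_{uu}=-(c+\delta)f_{uu},\qquad\text{and hence}\qquad Qw=cw. \tag{5}$$

We record four simple facts.

**(F1) A symmetry is determined by its projection $V$.** If $V\equiv0$, then (5) gives $(cu+h)f_{uu}=0$, so $Q=0$.

**(F2) The ideal $\mathfrak k$.** The coefficient $c=c(Q)$ is linear in $Q$, is unchanged by $G^\sim$, and vanishes on commutators. Thus

$$\mathfrak k:=\{Q\in\mathfrak g: c(Q)=0\}$$

has codimension at most one and contains $[\mathfrak g,\mathfrak g]$. By (5), it annihilates $w$.

**(F3) Straightening.** The shift by $U$ replaces $h$ by $h+VU-cU$. Let $Q\ne0$. By (F1), after a swap and shrinking, $\tau$ vanishes nowhere and $\xi$ vanishes either identically or nowhere. Reparametrize $t$ and $x$, and then shift by a solution of $VU=cU-h$. This gives

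$$Q=\partial_t+\varepsilon\partial_x+cu\partial_u,\qquad\varepsilon\in\{0,1\}.$$

**(F4) From the algebra to $f$.** Substitution in (4) shows that each listed $f$ admits its listed algebra. In Cases 1–8 the converse also holds locally. Indeed, $h=0$ there, so (4) is linear and homogeneous in $f$. The factor in front of $\hat f$ is a nonvanishing solution, and the arguments of $\hat f$ form a complete set of invariants of the algebra.

## 3. Proof of completeness

Start with any box on which $f_u\neq0$.

### Step 1. $\mathfrak k=0$ on every sub-box: Cases 0, 3, 4

By (F2), $\dim\mathfrak g\le1$ on every sub-box. If no sub-box has a nonzero symmetry, we have Case 0. Otherwise, take such a symmetry and apply (F3), first multiplying it by a constant so that $c=1+\varepsilon$. This gives Case 3 or Case 4.

In the remaining steps, some sub-box carries a nonzero element $P$ of $\mathfrak k$. We pass to that sub-box and use (F3) to arrange that

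$$P=\partial_t+\varepsilon\partial_x .$$

For any other symmetry (3), put $\rho:=\xi-\varepsilon\tau$. Its projection is parallel to $P$ exactly where $\rho=0$.

### Step 2. $\mathfrak k=\langle P\rangle$ on every sub-box: Cases 1, 2, 5–8

If $\mathfrak g=\mathfrak k$ on every sub-box, we have Case 1 or Case 2. Otherwise, shrink so that there is a symmetry $Q$ with $c=1$. By (F2), $\mathfrak g=\langle P,Q\rangle$ on every sub-box, and $[P,Q]=\lambda P$ for a constant $\lambda$. In components,

$$\tau'=\lambda,\qquad \varepsilon\xi'=\varepsilon\lambda,\qquad Ph=0 .$$

Hence $h$ and $\rho$ depend only on $y:=x-\varepsilon t$. Note that $\rho=Vy$.

We claim that $\rho\not\equiv0$. Suppose otherwise. If $\varepsilon=1$, then $\tau=\xi$ is constant, and $Q-\tau P$ contradicts (F1). If $\varepsilon=0$, then $\xi=0$, and the shift by $h(x)$ removes $h$. Equation (4) then gives $f_t=0$ and $uf_u=(1-\lambda)f$. So $f=a(x)|u|^{1-\lambda}$ on a sub-box. There $a^{-1}\partial_x\in\mathfrak k$, which contradicts $\mathfrak k=\langle P\rangle$.

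Shrink so that $\rho$ vanishes nowhere, and shift by a solution $U(y)$ of $\rho U'=U-h$. This preserves $P$ and makes $h=0$. There are four possibilities.

- **$\varepsilon=0$, $\lambda=0$.** Reparametrize $x$ so that $\xi=1$. Then $\mathfrak g=\langle\partial_t,\partial_x+u\partial_u\rangle$, which is Case 5 after a swap.
- **$\varepsilon=1$, $\lambda=0$.** Here $\tau$ and $\xi$ are constant, and $\mathfrak g=\langle-\rho\partial_t+u\partial_u,\ \rho\partial_x+u\partial_u\rangle$. Rescaling $t$ and $x$ gives Case 6.
- **$\varepsilon=1$, $\lambda\ne0$.** Translations make $\tau=\lambda t$ and $\xi=\lambda x$. This is Case 7 with $q=-1/\lambda$.
- **$\varepsilon=0$, $\lambda\ne0$.** Translate $t$ and reparametrize $x$ to make $\tau=\lambda t$ and $\xi=\lambda x$. This is Case 8 with $q=-1/\lambda$.

In the last two steps, after shrinking, there is a field

$$R=\tau\partial_t+\xi\partial_x+h\partial_u\in\mathfrak k\setminus\langle P\rangle .$$

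### Step 3. $\rho\equiv0$ for $R$: Cases 11, 13

By (F1), $\tau$ is not constant. The identity $\xi(x)=\varepsilon\tau(t)$ therefore forces $\varepsilon=0$ and $\xi=0$. In particular, $f_t=0$.

Shrink so that $\tau'\ne0$. The first identity in (5) gives $h=-\tau'w$. So $w$ is independent of $u$, and hence $w=w(x)$. Integrating $f_u=wf_{uu}$ gives $wf_u=b(x)e^{u/w}$ with $b\neq0$. Equation (4) for $R$ becomes

$$f+w'\tau''/\tau'=wf_u=b(x)e^{u/w}.$$

The shift by $w\ln|\tau'|$ therefore turns $f$ into $|\tau'|^{-1}b(x)e^{u/w}$. A reparametrization of $t$ removes the first factor.

If $w$ is constant, rescale $u$ to make $w=1$. Otherwise, shrink and take $w$ as the new coordinate $x$. In both cases $f=b(x)e^{u/w}$ with a new function $b$. The shift by $w\ln|b|$, followed if necessary by $t\mapsto-t$, gives

$$f=e^{u/w},\qquad w=1\ \text{ or }\ w=x .$$

Now let $Q$ be any symmetry of this equation on any box. By (5), $\xi w'=cw$, so $Qf=hf/w$. Since $f$ depends on $u$, equation (4) splits into

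$$h=(c-\delta)w,\qquad h_{tx}=0 .$$

For $w=1$ these conditions say that $c=0$ and $h=-\tau'-\xi'$. This is Case 13. For $w=x$ they say that $\xi=cx$, $h=-x\tau'$ and $\tau''=0$. This is Case 11.

### Step 4. $\rho\not\equiv0$ for $R$: Cases 9, 10, 12, 13

Shrink so that the projections of $P$ and $R$ are independent at every point. This property is preserved by $G^\sim$, and we no longer need the normal form of $P$.

**(i) Separation of variables.** We first show that, unless Case 13 occurs, there is a function $I$ with $I_u\ne0$ that is annihilated by $\mathfrak k$ on every sub-box.

If $w_u\not\equiv0$, shrink and take $I=w$.

Otherwise, $Pw=Rw=0$ shows that $w$ is constant. Rescale $u$ to make $w=1$, so that $f=b(t,x)e^u+\beta(t,x)$. The shift by $\ln|b|$ and a possible change of sign of $t$ make $b=1$. If now $\beta\equiv0$, we have Case 13, whose algebra was computed in Step 3. If not, shrink so that $\beta\ne0$. For $Q\in\mathfrak k$, the identity $Qf_u=-\delta f_u$ gives $h=-\delta$. Then $h_{tx}=0$, so $Qf=-\delta f$. We can therefore take

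$$I=f/f_u=1+\beta e^{-u}.$$

A level set of $I$ is locally a graph over the $(t,x)$-plane. Shift it to $u=0$, and shrink to a product of intervals that meets it. The fields $P$ and $R$ are tangent to this level set, so both have $h=0$. They now span $\langle\partial_t,\partial_x\rangle$ at every point. Hence any function that they both annihilate depends only on $u$.

In particular, $I=I(u)$. Since $I'\neq0$, **every element of $\mathfrak k$, on every sub-box, has $h=0$.**

Put $a(t,x):=f_u(t,x,0)\ne0$. By (4) and (5), both $P$ and $R$ satisfy $Vf=-\delta f$ and $Va=-\delta a$. Thus they annihilate $f/a$, and

$$f=a(t,x)F(u).$$

**(ii) The factor $a$.** Put

$$\ell=\ln|a|,\qquad K=\ell_{tx}/a,\qquad \sigma=V\ell+\delta,$$

where $V=\tau(t)\partial_t+\xi(x)\partial_x$. Up to a constant factor, $K$ is the curvature of the metric $a\,dt\,dx$.

If $\sigma$ is constant, applying $\partial_t\partial_x$ to its definition gives $V(\ell_{tx})=-\delta\ell_{tx}$. Since also $Va=(\sigma-\delta)a$, we obtain

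$$VK=-\sigma K\qquad\text{whenever $\sigma$ is constant.} \tag{6}$$

Both $P$ and $R$ have $\sigma=0$, so $K$ is constant.

Translate $t$ and $x$ so that the origin lies in the base rectangle. Reparametrize with $T'=a(t,0)/a(0,0)$, $X'=a(0,x)$ and $T(0)=X(0)=0$. Then $a=1$ on both axes, and $K$ is still constant. For $v=a^{-1/2}$, the equation $\ell_{tx}=Ke^{\ell}$ gives

$$(v_{tt}/v)_x=\tfrac12(\ell_t\ell_{tx}-\ell_{ttx})=0 .$$

Since $v(t,0)=1$, it follows that $v_{tt}=0$. Likewise $v_{xx}=0$. Hence $v=1+\kappa tx$ for a constant $\kappa$.

If $\kappa\ne0$, shrink away from $t=0$ and put $\tilde t=-1/(\kappa t)$. This turns $a$ into $\kappa^{-1}(x-\tilde t)^{-2}$. After absorbing the constant into $F$, we have

$$a=1\quad(K=0)\qquad\text{or}\qquad a=(x-t)^{-2}\quad(K=-2).$$

**(iii) The algebra.** For a field (3) with $h=0$, equation (4) reads

$$cuF'=(c-\sigma)F. \tag{7}$$

By (i), $\mathfrak k$ therefore consists exactly of the fields $V$ with $\sigma=0$.

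For $a=1$, this condition is $\tau'+\xi'=0$. Its solutions form the algebra of Case 9.

For $a=(x-t)^{-2}$, it is

$$(x-t)(\tau'+\xi')=2(\xi-\tau).$$

One differentiation in $t$ gives $\xi'=\tau'+(x-t)\tau''$, and a second gives $\tau'''=0$. After subtracting an element of the algebra of Case 10, we may assume that $\tau=0$. Then $\xi'=0$, and so $\xi=0$. Thus $\mathfrak k$ is the algebra of Case 10.

If $\mathfrak g=\mathfrak k$ on every sub-box, we have Case 9 or Case 10. Otherwise, shrink and take a symmetry $Q$ with $c=1$. Since $w=F'/F''$ depends only on $u$, (5) gives

$$(u+h)w'=w\ne0.$$

Hence $h$ is constant. A constant shift makes $h=0$, and then $u\neq0$ on the box.

By (7), $\sigma=1-uF'/F$. The left side depends only on $(t,x)$ and the right side only on $u$, so both equal a constant $-p$. Thus $F=F_0|u|^pu$ with a constant $F_0\neq0$, and $F''\ne0$ gives $p\ne-1,0$.

Now (6) yields $0=VK=pK$, so $a=1$. Rescaling $t$ makes $F_0=1$. By (F2),

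$$\mathfrak g=\mathfrak k\oplus\langle-pt\partial_t+u\partial_u\rangle$$

as a vector space, on every sub-box. This is Case 12.

Steps 1–4 cover all possibilities, so part (a) is proved. ∎

## 4. Proof of inequivalence

By (F2), the pair $(\dim\mathfrak k,\dim\mathfrak g)$ is invariant under $G^\sim$. Its values are as follows.

| Cases | 0 | 3, 4 | 1, 2 | 5–8 | 11 | 9, 10 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|
| Pair | $(0,0)$ | $(0,1)$ | $(1,1)$ | $(1,2)$ | $(2,3)$ | $(3,3)$ | $(3,4)$ | $(\infty,\infty)$ |

Call a field (3) *null* if $\tau\equiv0$ or $\xi\equiv0$. This property is also invariant.

- The generator of $\mathfrak g$ is null in Cases 1 and 3, but not in Cases 2 and 4.
- The generator of $\mathfrak k$ is null in Cases 5 and 8, but not in Cases 6 and 7. The algebra $\mathfrak g$ is abelian in Cases 5 and 6, but not in Cases 7 and 8.
- The algebra is solvable in Case 9 and is $\mathfrak{sl}(2,\mathbb R)$ in Case 10.

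Finally, for every $Q\in\mathfrak g$,

$$\operatorname{tr}\operatorname{ad}Q=c(Q)/q\quad\text{in Cases 7 and 8},\qquad \operatorname{tr}\operatorname{ad}Q=p\,c(Q)\quad\text{in Case 12}.$$

So $q$ and $p$ are invariants. This proves (b). ∎

## 5. Proof of realizability

By (F4), it suffices in each case to exhibit an equation with no additional symmetries. We work where $f_uf_{uu}\ne0$.

**Cases 11–13.** Step 3 computes the algebras of $e^{u/x}$ and $e^u$ on every box. Step 4(iii) does the same for $|u|^pu$, since the invariant $I=w=u/p$ forces $h=0$ on $\mathfrak k$.

**Cases 5–10.** Here the argument of $\hat f$ has the form $z=b(t,x)u$. Take $\hat f(z)=z+z^3$. Then

$$w=\frac u2+\frac1{6b^2u},\qquad\text{so}\qquad w_{uu}\ne0 .$$

The condition $w_{uu}\ne0$ is $G^\sim$-invariant. It fails in Cases 11–13, where $w$ equals $x$, $u/p$ and $1$ respectively. By (a), the full algebra on some box is therefore equivalent to one in Cases 0–10. These algebras have dimension at most three, and at most two when $c\not\equiv0$. The listed algebra already attains the relevant bound, so it is the full algebra.

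**Cases 0–4.** Take $f=u+b^2u^3+yb^4u^5$, where respectively

$$(b,y)=(1,\,x+t^2),\quad(1,\,x),\quad(1,\,x-t),\quad(e^{-t},\,x),\quad(e^{-x-t},\,x-t).$$

These functions have the listed forms. The coefficients of $u^2$, $u$, $u^3$ and $u^5$ in (4) give, in turn,

$$h=0,\qquad\delta=0,\qquad Vb=-cb,\qquad Vy=0 .$$

The condition $\delta=0$ means that $V\in\langle\partial_t,\partial_x,t\partial_t-x\partial_x\rangle$. Within this space, the solutions of $Vy=0$ form $\{0\}$ for $y=x+t^2$, the line $\langle\partial_t\rangle$ for $y=x$, and the line $\langle\partial_t+\partial_x\rangle$ for $y=x-t$. By (F1), there are no additional symmetries. This proves (c). ∎

**Remark.** In Cases 0–10, special choices of $\hat f$ give larger algebras. This includes Case 10, contrary to a side statement in Remark 14 of the arXiv version of [1]. The shift $\tilde u=u-2\ln|x-t|$ maps

$$u_{tx}=\frac{e^u+2}{(x-t)^2}$$

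to the Liouville equation $\tilde u_{tx}=e^{\tilde u}$. This is the alternative $\beta\equiv0$ in Step 4(i), and it does not affect the classification list.
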